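\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\lw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pf}{Pf}

\title[A short proof of noetherianity for some degree two tca's]
{A short proof of noetherianity for some degree two twisted commutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
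\subjclass[2020]{13E05, 13A50}

\begin{document}

\begin{abstract}
Nagpal, Sam and Snowden proved that finitely generated equivariant modules over
the coordinate rings of infinite symmetric, alternating and generic matrices are
noetherian. Their proof identifies the category of modules modulo torsion with a
category of representations of an infinite rank classical group, and then uses
the homological algebra of that category. We replace all of this by a short
induction on the degree of the generators. The main input is Weyl's theorem on
traceless tensors in finite dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $q$ be a non-degenerate symmetric bilinear form on $\bC^n$. A tensor is
traceless if all of its contractions with $q$ vanish, and Weyl showed that the
traceless tensors of a given symmetry type form an irreducible representation of
$\bO_n$ (or are zero). A space of tensors is therefore built out of irreducible
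pieces and tensors of lower degree, which makes it well suited to induction.

Now let $q$ vary and let $n$ go to infinity. The contractions become maps of free
modules over the ring $\Sym(\Sym^2(\bC^\infty))$. Can the same induction control
the equivariant submodules of these free modules? We show that it can, and that
this gives a quick proof of the noetherianity theorem of Nagpal, Sam and Snowden.

\subsection{Statement of results}

A {\bf twisted commutative algebra} (tca) is a commutative algebra in the
category of polynomial representations of $\GL_\infty$. For a {\bf bivariate} tca
the group is $\GL_\infty\times\GL_\infty$. Modules and finite generation are
understood equivariantly (see \S\ref{ss:defn}), and a tca is {\bf noetherian} if
finite generation passes from modules to their submodules. We reprove
\cite[Theorems 1.1 and 1.2]{NSS1}:

\begin{theorem}\label{thm:main}
Each of the tca's $\Sym(\Sym^2(\bC^\infty))$ and $\Sym(\lw^2(\bC^\infty))$ is
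noetherian, and so is the bivariate tca $\Sym(\bC^\infty\otimes\bC^\infty)$.
\end{theorem}

One argument covers all three algebras. Besides basic commutative algebra and
Schur--Weyl theory, it quotes three classical facts, each stated where it is
used: the hook theorem for Schur functors, the first fundamental theorem of
invariant theory, and the Cauchy--Littlewood decompositions of the three algebras.

\subsection{Connection to previous work}

The proof in \cite{NSS1} for $\Sym(\Sym^2(\bC^\infty))$ has four parts:
\begin{enumerate}
\item finitely generated torsion modules are noetherian and have finite length
$\Tor$'s, the latter by the syzygy computations of Raicu and Weyman \cite{RW};
\item the Serre quotient by the torsion modules is equivalent to the category of
algebraic representations of $\bO_\infty$;
\item by \cite{SS2}, finitely generated objects of that category have finite
length and finite injective resolutions, and the injectives are known;
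\item the section functor and its first derived functor carry this information
back to modules.
\end{enumerate}
The skew-commutative sequel \cite{NSS2} has the same architecture. Sam and Snowden
\cite{SS3} later proved a stronger theorem, allowing an extra generating copy of
$\bC^\infty$, by developing a structure theory of $\Sp_\infty$-equivariant modules.
A combinatorial route was proposed in \cite[\S5]{NSS1}, but Laudone \cite{La}
showed that the poset it relies on is not noetherian.

Our proof has no Serre quotient, no infinite rank orthogonal or symplectic group,
no injective objects and no section functor. Parts (2)--(4) are replaced by a
comparison of ranks in finite dimension (\S\ref{s:traceless}) and the induction of
\S\ref{ss:end}. This replacement is the contribution of the paper. We keep the
$\Tor$ statement in (1) and prove it from scratch, using neither \cite{RW} nor the
classification of equivariant ideals \cite{Ab,AdF,CEP}.

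Several ideas are borrowed. Property (FT), essential boundedness and evaluation on
a super vector space come from \cite{NSS1}, and Lemma~\ref{lem:ann} is
\cite[Corollary 2.3]{NSS1} with a variant of its proof. To the best of our
recollection, the use of the Koszul complex in place of \cite{RW} already occurs
in the last section of \cite{NSS2}; we claim no novelty for it. The device of
differentiating highest weight vectors in Proposition~\ref{prop:ideal} is used by
Dotsenko and Lopatin \cite[\S3]{DL} for a related algebra. Finally, kernels of maps
to objects of lower degree are the standard source of simple objects in stable
representation theory \cite{SS2,Sn,Ga}. The difference here is that we study these
kernels before passing to any quotient category.

\subsection{Outline of proof}

Let $A$ be one of the three algebras. Say that a module $M$ is (FT) if every
$\Tor_i^A(M,\bC)$ has finite length. This implies finite generation, and it
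satisfies two-out-of-three in short exact sequences. For an irreducible
representation $F$, let $K_F\subset A\otimes F$ be the common kernel of the
contractions. We prove two statements:
\begin{enumerate}
\item[(a)] the quotient of $K_F$ by any non-zero submodule is torsion
(Proposition~\ref{prop:simple});
\item[(b)] finitely generated torsion modules are (FT)
(Proposition~\ref{prop:FT}).
\end{enumerate}
We then show, by induction on the degree of $F$, that all submodules of
$A\otimes F$ are (FT). The module $(A\otimes F)/K_F$ embeds in a free module
generated in lower degree, so it is (FT). Hence $K_F$ is (FT), and in particular
finitely generated. By (a) and (b), all submodules of $K_F$ are then (FT), and this
closes the induction.

\subsection{Outline of paper}

Notation and two general facts are in \S\ref{s:gen}. Statement (a) is proved in
\S\ref{s:traceless}. Statement (b) and the induction are in \S\ref{s:proof}.

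\section{Generalities}\label{s:gen}

\subsection{Definitions}\label{ss:defn}

Let $V$ and $W$ be copies of $\bC^\infty=\bigcup_n\bC^n$, with basis
$e_1,e_2,\ldots$, and let $\GL_\infty=\bigcup_n\GL_n$. Throughout, $A=\Sym(E)$,
where the group $G$ and its representation $E$ are given by one row of the
following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c}
\text{case} & G & E & T & \Sigma\\ \hline
\text{symmetric} & \GL_\infty & \Sym^2V & V^{\otimes d} & S_d\\
\text{alternating} & \GL_\infty & \lw^2V & V^{\otimes d} & S_d\\
\text{bivariate} & \GL_\infty\times\GL_\infty & V\otimes W &
V^{\otimes p}\otimes W^{\otimes (d-p)} & S_p\times S_{d-p}
\end{array}
\]
We call the representations $T$ the {\bf tensor spaces} of degree $d$; the group
$\Sigma$ acts on $T$ by permuting factors. Let $x_{i,j}\in E$ be the image of
$e_i\otimes e_j$. Thus $A$ is the polynomial ring on the entries of a symmetric,
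alternating or generic matrix $(x_{i,j})$.

By Schur--Weyl duality, $T$ is a finite direct sum of irreducible representations
$eT$, where $e\in\bC[\Sigma]$ is a primitive idempotent. These are the Schur
modules $\bS_\nu(V)$, or $\bS_\nu(V)\otimes\bS_{\nu'}(W)$ in the bivariate case. A
{\bf polynomial representation} is a direct sum of such irreducibles. It is graded
by degree, and it has {\bf finite length} if the sum is finite. A general reference
is \cite{SS1}.

An {\bf $A$-module} is a polynomial representation with a module structure for
which multiplication is $G$-equivariant. Submodules and ideals are always
$G$-stable. An $A$-module is {\bf finitely generated} if finitely many $G$-orbits
generate it, that is, if it is a quotient of $A\otimes F$ with $F$ of finite
length. It is {\bf torsion} if each of its elements is killed by a non-zero element
of $A$.

A polynomial representation $F$, being a sum of Schur functors, can be evaluated on
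a vector space or super vector space $L$, by substituting $L$ for $V$ (and for $W$).
The functor $F\mapsto F(L)$ is exact and symmetric monoidal. We abbreviate
$F(\bC^n)$ to $F(n)$. This is a representation of $G_n=\GL_n$ (or
$\GL_n\times\GL_n$), and $F=\bigcup_nF(n)$.

The ring $A(n)$ is the coordinate ring of the space $X_n=E(n)^*$ of symmetric,
alternating or arbitrary bilinear forms on $\bC^n$. We take $n$ even in the
alternating case. The non-degenerate forms then make up a dense open $G_n$-orbit
in $X_n$.

\subsection{Annihilators}

\begin{lemma}\label{lem:ann}
A finitely generated torsion $A$-module $M$ is killed by a non-zero ideal.
\end{lemma}

\begin{proof}
Choose finitely many homogeneous elements, of degrees at most $N$, whose orbits
generate $M$, and choose $a\ne0$ in $A$ killing all of them. Let $y$ be one of these
elements and let $g\in G$. For all but finitely many $t\in\bC$, the element
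$g_t=1+t(g-1)$ lies in $G$, and we can write
\[
g_ta=a+a_1t+a_2t^2+\cdots,\qquad g_ty=y_0+y_1t+\cdots+y_Nt^N.
\]
The product of these two polynomials is $g_t(ay)=0$, so
$ay_j=-(a_1y_{j-1}+\cdots+a_jy_0)$. By induction on $j$ we get $a^{j+1}y_j=0$.
Setting $t=1$ gives $a^{N+1}\cdot gy=0$. Hence the annihilator of $M$, which is
$G$-stable, contains $a^{N+1}\neq 0$.
\end{proof}

\subsection{Essentially bounded representations}\label{ss:eb}

A polynomial representation $F$ is {\bf essentially bounded} if there is an $r$ such
that $\nu_{r+1}\le r$ for every partition $\nu$ that labels a constituent of $F$
(both labels, in the bivariate case). In other words, the largest squares contained
in these Young diagrams have bounded size. By Pieri's rule, tensoring with $V$ or
$W$ adds one box to a diagram, which increases the side of its largest square by at
most one. Thus essential boundedness is preserved by tensoring with a finite length
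representation.

The hook theorem \cite[Theorem 3.20]{BR} says that $\bS_\nu(\bC^{r|s})\ne0$ if and
only if $\nu_{r+1}\le s$. It gives the following test.

\begin{lemma}\label{lem:hook}
If $F$ is essentially bounded and $F(\bC^{r|r})$ is finite dimensional for all $r$,
then $F$ has finite length.
\end{lemma}

\begin{proof}
For $r$ as in the definition, each irreducible summand of $F$ contributes at least
$1$ to the dimension of $F(\bC^{r|r})$.
\end{proof}

\section{Traceless tensors}\label{s:traceless}

\subsection{The module $K_F$ and its submodules}

Let $T$ be a tensor space of degree $d$. Select two of its factors; in the bivariate
case, one must be $V$ and the other $W$. Multiplying them gives a map
$T\to E\otimes T'$, where $T'$ is a tensor space of degree $d-2$. Its $A$-linear
extension $A\otimes T\to A\otimes T'$ is a {\bf contraction}. Taken together, the
contractions define a map of $A$-modules
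\[
c\colon A\otimes T\longrightarrow\bigoplus A\otimes T',
\]
where the sum is finite, and is empty if no selection is possible. For an
irreducible summand $F=eT$ we put
\[
K_F=(A\otimes F)\cap\ker(c).
\]

\begin{proposition}\label{prop:simple}
If $M$ is a non-zero submodule of $K_F$, then $K_F/M$ is torsion.
\end{proposition}

\subsection{Weyl's theorem}

Let $q\in X_n$ be non-degenerate. Its stabilizer $H\subset G_n$ is isomorphic to
$\bO_n$, $\Sp_n$ or $\GL_n$, and so is reductive. Specializing $c$ at $q$ gives the
map $c_q\colon T(n)\to\bigoplus T'(n)$ whose components are the usual contractions
with $q$. Put $F_q^\circ=F(n)\cap\ker(c_q)$.

The first fundamental theorem of invariant theory says that $\End_H(T(n))$ is
spanned by Brauer diagrams, which are walled in the bivariate case
\cite[\S\S5.3, 10.1]{GW}. That is, it is spanned by the elements of $\Sigma$
together with maps that factor through a contraction with $q$. We recall how this
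yields Weyl's theorem (see \cite{We} or \cite[\S10.2]{GW}).

\begin{lemma}\label{lem:weyl}
The representation $F_q^\circ$ of $H$ is irreducible or zero.
\end{lemma}

\begin{proof}
Since $H$ is reductive, it is enough to show that every $H$-endomorphism $\varphi$
of $F_q^\circ$ is a scalar, and we may extend $\varphi$ to an $H$-endomorphism of
$T(n)$. The contractions vanish on $F_q^\circ$, so $\varphi$ agrees there with some
$s\in\bC[\Sigma]$. As $e$ is the identity on $F_q^\circ$, the map $\varphi$ also
agrees there with $ese$. Since $e$ is primitive, $ese$ is a scalar multiple of $e$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:simple}}

Let $n$ be even and large enough that $M(n)\ne0$. View the elements of
$A(n)\otimes F(n)$ as polynomial maps $X_n\to F(n)$. For $q\in X_n$, let
$M_q\subset K_q$ be the spaces of values at $q$ of the elements of $M(n)$ and of
$K_F(n)$. The rank of a matrix of polynomials equals its rank at a general point. We
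can therefore choose a non-degenerate $q$ such that $\dim M_q$ and $\dim K_q$ are
the ranks of $M(n)$ and $K_F(n)$ over $A(n)$. Then
\[
0\ne M_q\subset K_q\subset F_q^\circ .
\]
The space $M_q$ is stable under the stabilizer $H$ of $q$, because
$(hf)(q)=h(f(q))$ for $h\in H$ and $f\in M(n)$. By Lemma~\ref{lem:weyl}, $M_q=K_q$.
Thus $M(n)$ and $K_F(n)$ have the same rank, and $K_F(n)/M(n)$ is a torsion
$A(n)$-module. Every element of $K_F$ lies in $K_F(n)$ for some such $n$, so
$K_F/M$ is torsion. \qed

\section{Proof of the main theorem}\label{s:proof}

\subsection{Quotients by ideals}

\begin{proposition}\label{prop:ideal}
If $I$ is a non-zero ideal of $A$, then $A/I$ is essentially bounded.
\end{proposition}

We first recall the Cauchy--Littlewood decompositions
\cite[\S I.4, (4.3); \S I.5, Example 5]{Ma}. We have $A=\bigoplus_\lambda A_\lambda$,
summed over all partitions, where in the three cases $A_\lambda$ is
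\[
\bS_{(2\lambda_1,2\lambda_2,\ldots)}(V),\qquad
\bS_{(\lambda_1,\lambda_1,\lambda_2,\lambda_2,\ldots)}(V),\qquad
\bS_\lambda(V)\otimes\bS_\lambda(W).
\]
In the symmetric and bivariate cases, put $\Delta_k=\det(x_{i,j})_{i,j\le k}$ and
$z_k=x_{k,k}$. In the alternating case, put $\Delta_k=\Pf(x_{i,j})_{i,j\le2k}$ and
$z_k=x_{2k-1,2k}$. The product
$f_\lambda=\prod_{k\ge1}\Delta_k^{\lambda_k-\lambda_{k+1}}$ is a highest weight
vector, and its weight shows that it generates $A_\lambda$. We have
$\partial\Delta_\ell/\partial z_\ell=\Delta_{\ell-1}$, where $\Delta_0=1$, and
$\Delta_k$ does not involve $z_\ell$ for $k<\ell$. So if $\lambda$ has exactly $\ell$
rows, and $\mu$ is obtained by removing a box from the last one, then
\begin{equation}\label{eq:der}
\partial f_\lambda/\partial z_\ell=\lambda_\ell\,f_\mu .
\end{equation}

We also use the usual hermitian inner product on a symmetric algebra. The standard
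inner products on $V$ and $W$ induce one on $E$, for which the variables of $A$ are
orthogonal. Rescale the variables to an orthonormal basis $\{u_i\}$, and declare the
monomials $u^\alpha$ to be orthogonal with $\|u^\alpha\|^2=\alpha!$. The adjoint of
multiplication by $z_\ell$ is then a positive multiple of $\partial/\partial z_\ell$.
The inner product is invariant under the unitary elements of $G$, so the pairwise
non-isomorphic irreducibles $A_\lambda$ are mutually orthogonal.

\begin{proof}[Proof of Proposition~\ref{prop:ideal}]
Choose $n>0$ even with $I(n)\ne0$, and choose $k$ so that $\Delta_k=0$ defines the
degenerate forms in $X_n$ (so $k$ is $n$ or $n/2$). The zero locus of $I(n)$ is a
proper closed $G_n$-stable subset of $X_n$, so it misses the dense orbit. By the
Nullstellensatz, $\Delta_k^m\in I$ for some $m\ge1$.

We claim that $A_\lambda\subset I$ whenever $\lambda_k\ge m$, and argue by induction
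on $|\lambda|$. If $\lambda$ has exactly $k$ rows, then $\Delta_k^m$ divides
$f_\lambda$, and the claim holds. If $\lambda$ has $\ell>k$ rows, let $\mu$ be as in
\eqref{eq:der}. Then $f_\mu\in I$ by induction, and
$\langle z_\ell f_\mu,f_\lambda\rangle$ is a positive multiple of $\|f_\mu\|^2$ by
\eqref{eq:der}. Thus $I$ is not orthogonal to $A_\lambda$. Since $A$ is multiplicity
free, $I$ is the sum of some of its irreducible summands, and so $A_\lambda$ is one
of them.

Only those $A_\lambda$ with $\lambda_k<m$ can therefore survive in $A/I$. Their
labels $\nu$ satisfy $\nu_{2k}<2m$.
\end{proof}

\subsection{The (FT) property}

Let $A_+$ be the ideal generated by $E$, and identify $A/A_+$ with $\bC$. For an
$A$-module $M$, the module $\Tor_i^A(M,\bC)$ is killed by $A_+$, and it is the
$i$th homology of the Koszul complex $M\otimes\lw^\bullet E$. Following \cite{NSS1},
we say that $M$ is {\bf (FT)} if $\Tor_i^A(M,\bC)$ is a finite length representation
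for every $i\ge0$. We use three formal properties.
\begin{itemize}
\item If $F$ has finite length, then the free module $A\otimes F$ is (FT).
\item If two terms of a short exact sequence are (FT), then so is the third, by the
long exact sequence.
\item An (FT) module $M$ is finitely generated. Indeed, a $G$-stable complement to
$A_+M$ has finite length, and it generates $M$ by induction on degree.
\end{itemize}

\begin{proposition}\label{prop:FT}
Every finitely generated torsion $A$-module $M$ is (FT).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ann}, $M$ is a quotient of $(A/I)\otimes F$, with $I\ne0$ and $F$
of finite length. Fix $i$, and put $N=M\otimes\lw^iE$ and $Y=\Tor_i^A(M,\bC)$. The
module $N$ is finitely generated, and it is essentially bounded by
Proposition~\ref{prop:ideal} and \S\ref{ss:eb}. Hence its subquotient $Y$ is
essentially bounded.

Let $L=\bC^{r|r}$ for any $r$, and let $R$ be the polynomial ring on the even part of
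the finite dimensional super vector space $E(L)$. The algebra $A(L)$ is the tensor
product of $R$ and a finite dimensional exterior algebra, so $N(L)$ is a finitely
generated $R$-module. By the Hilbert basis theorem, so is its subquotient $Y(L)$. The
variables of $R$ act by zero on $Y(L)$, so $Y(L)$ is finite dimensional. By
Lemma~\ref{lem:hook}, $Y$ has finite length.
\end{proof}

\subsection{Completion of the proof}\label{ss:end}

Since (FT) modules are finitely generated, Theorem~\ref{thm:main} follows from the
next statement.

\begin{theorem}
Every submodule of a finitely generated $A$-module is (FT).
\end{theorem}

\begin{proof}
Let $\cC$ be the class of $A$-modules all of whose submodules are (FT). It is closed
under submodules, and by two-out-of-three it is closed under quotients and
extensions. It is therefore enough to show that $A\otimes F\in\cC$ for each
irreducible $F=eT$. We use induction on the degree $d$ of $F$.

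The map $c$ embeds $(A\otimes F)/K_F$ in a finite, possibly empty, sum of modules
$A\otimes T'$ with $T'$ of degree $d-2$. By induction, $(A\otimes F)/K_F$ lies in
$\cC$. This module and $A\otimes F$ are both (FT), so $K_F$ is (FT). In particular,
$K_F$ is finitely generated.

Let $M$ be a non-zero submodule of $K_F$. Then $K_F/M$ is finitely generated, and it
is torsion by Proposition~\ref{prop:simple}, so it is (FT) by
Proposition~\ref{prop:FT}. Since $K_F$ is (FT), so is $M$. Thus $K_F\in\cC$. Finally,
$A\otimes F$ is an extension of $(A\otimes F)/K_F$ by $K_F$, so it lies in $\cC$.
\end{proof}

\begin{remark}
The induction has to carry all of the $\Tor$'s, because finite generation of $K_F$
comes from $\Tor_1$ of a submodule of a free module generated in lower degree. With
this stronger hypothesis, we never need to find generators for $K_F$ or to describe
the image of $c$.
\end{remark}

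\end{document}
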